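# A Widder theorem for the Finsler heat equation with an arbitrary norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonnegative solutions of the Finsler heat equation on $\mathbb R^N\times(0,T)$. Taking the initial trace is a bijection onto the nonnegative measures $\mu$ such that $\int e^{-H_0(y)^2/4\tau}\,d\mu<\infty$ for all $\tau<T$. In particular, nonnegative solutions are unique without any growth assumption, and the lifespan of every nonnegative datum is determined exactly. The norm need not be differentiable, strictly convex or symmetric.

## 1. Introduction

A *gauge* is a convex, positively 1-homogeneous function $H$ on $\mathbb R^N$ that is positive off the origin. Every norm is a gauge. Put
$$V=\tfrac12H^2,\qquad H_0(x)=\sup_{H(\xi)\le1}x\cdot\xi,\qquad G_t(x)=t^{-N/2}e^{-H_0(-x)^2/4t}.$$
A *solution on* $(0,T)$ is a function $u\in L^2_{\rm loc}((0,T);H^1_{\rm loc}(\mathbb R^N))$ for which there is a measurable *flux* $z$ with
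$$u_t=\operatorname{div}z\ \text{ in }\mathcal D',\qquad z\in\partial V(\nabla u)\ \text{ a.e.}\tag{1.1}$$
If $H$ is $C^1$ off the origin, this is the Finsler heat equation $u_t=\Delta_Hu$. Nothing is assumed as $|x|\to\infty$ or as $t\to0$.

A Radon measure $\mu$ is the *trace* of $u$ if $u(t)\,dx\to\mu$ vaguely as $t\to0$. For $\mu\ge0$ set
$$T(\mu)=\sup\Big\{\tau>0:\int e^{-H_0(y)^2/4\tau}\,d\mu(y)<\infty\Big\},\qquad \sup\emptyset=0.$$
This number does not change when $\mu$ is translated.

### Previous results

For linear equations, nonnegative solutions were classified by Widder [W] and Aronson [Ar].

Akagi, Ishige and Sato [AIS1, Theorem 1.2] treated $C^1$ norms with strictly convex unit ball. Using [IK], they showed that a nonnegative solution has a trace with $T(\mu)>0$. They also constructed a solution on $(0,1/4\Lambda)$ for signed data growing at most like $e^{\Lambda H_0^2}$. One explicit solution shows that this time cannot be increased for that class of data. Their later paper [AIS2] gives a general existence framework. These theorems give neither uniqueness nor the lifespan of a general datum.

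Ohta and Sturm [OS1] constructed the flow for $L^2$ data. In [OS2] they proved the sharp Li–Yau inequality on compact, smooth, strongly convex Finsler manifolds. Xia [X1] extended it to noncompact manifolds that are uniformly convex and uniformly smooth, for data in $H^1\cap L^\infty$ and under an additional integrability condition. Xia [X2] also proved a uniqueness theorem for $L^p$ subsolutions.

### New results

**Theorem 1.** *Let $H$ be any gauge and let $0<T\le\infty$.*

**(a)** *Every nonnegative solution on $(0,T)$ has a trace. The trace map is a bijection from these solutions onto the Radon measures $\mu\ge0$ with $T(\mu)\ge T$. Thus $\mu$ determines exactly one nonnegative solution $u_\mu$, and its maximal existence time is exactly $T(\mu)$.*

**(b)** *If $\mu\le\nu$, then $u_\mu\le u_\nu$. If $\mu_n\to\mu$ vaguely and $\sup_n\int e^{-H_0^2/4\tau}d\mu_n<\infty$ for every $\tau<T$, then $u_{\mu_n}\to u_\mu$ locally uniformly on $\mathbb R^N\times(0,T)$.*

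**(c)** *If $\mu\neq0$, then $u=u_\mu$ is positive and satisfies*
$$H(\nabla\log u)^2-\partial_t\log u\le \frac N{2t}\quad\text{a.e.},\tag{1.2}$$
$$u(y,s)\le u(x,t)\Big(\frac ts\Big)^{N/2}\exp\frac{H_0(y-x)^2}{4(t-s)}\qquad(s<t).\tag{1.3}$$

**(d)** *For $0<\delta<1$ there is $C=C(H,\delta)$ such that, whenever $(1+\delta)t<T(\mu)$,*
$$C^{-1}\,G_{(1-\delta)t}*\mu\le u_\mu(\cdot,t)\le C\,G_{(1+\delta)t}*\mu .$$

Equality holds in (1.2) for $u=G_t$.

The existence theorem of [AIS1] for signed data also extends to all gauges. A check accent refers to the gauge $\check H(\xi)=H(-\xi)$. It can be ignored when $H$ is a norm.

**Theorem 2.** *Let $\mu=\mu^+-\mu^-$ be the Jordan decomposition of a signed Radon measure, and suppose $T:=\min\{T(\mu^+),\check T(\mu^-)\}>0$. Then there is a solution on $(0,T)$ with trace $\mu$ and $-\check u_{\mu^-}\le u\le u_{\mu^+}$. If $|\mu|(\mathbb R^N)<\infty$, there is only one such solution.*

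We work in the local energy class, as in [OS1, AIS2]. It contains the solutions constructed in [AIS1]. We make no claim about solutions that are only $W^{1,1}$, about continuity of gradients, or about uniqueness of sign-changing solutions with growing data.

### Method

If $\nabla V$ is Lipschitz and strongly monotone, the difference of two solutions solves a linear uniformly parabolic equation. This hypothesis fails for every $\ell^q$ norm with $q\ne2$ and $N\ge2$. For polyhedral norms $\partial V$ is neither single-valued nor injective. Two arguments replace linearization.

1. *At spatial infinity* (Section 4). By (1.2), slightly speeding up time turns a solution into a supersolution with a gain that is quadratic in the gradient. This gain absorbs the flux through a cutoff.
2. *At $t=0$* (Section 6). We blow up two solutions with the same trace at a typical point of that trace. The limiting pair has zero dissipation, and we show that its ratio is then independent of time.

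## 2. Preliminaries

Balls are Euclidean. We have $V^*=\frac12H_0^2$, $a\cdot p\le H_0(a)H(p)$, $H(\nabla H_0)=1$ a.e., and
$$a\in\partial V(p)\iff V(p)+V^*(a)\le a\cdot p\iff a\cdot p=H(p)^2=H_0(a)^2.\tag{2.1}$$
Equation (1.1) is invariant under translations, parabolic dilations, addition of constants and multiplication by positive constants.

Each single solution solves a linear equation $u_t=\operatorname{div}(\mathbb A\nabla u)$. Indeed, take
$$\mathbb A=\frac{z\otimes z}{z\cdot\nabla u}+I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2},$$
with $\mathbb A=I$ where $\nabla u=0$. The ellipticity constants depend only on $H$. We may therefore use the following classical facts.

* **(L1)** Solutions satisfy Caccioppoli's inequality, are locally bounded, and obey interior Hölder estimates in terms of their supremum [LSU, Ch. III].
* **(L2)** A nonnegative solution satisfies $u\le Ce^{C|x|^2}$ on $\mathbb R^N\times J$ for each compact $J\subset(0,T)$. This follows from Moser's Harnack inequality [Mo].
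* **(L3)** A bounded solution that is continuous up to $t=0$ satisfies $u(x,t)=\int\Gamma(x,t;y)u(y,0)\,dy$. Here $\int\Gamma\,dy=1$ and $0\le\Gamma\le Ct^{-N/2}e^{-|x-y|^2/Ct}$, with $C=C(H)$ [Ar].

The next two lemmas use standard devices: exponential mollification in time, and a local form of Minty's argument (compare [AIS2]).

**Lemma 2.1.** *Every solution has $u_t\in L^2_{\rm loc}$.*

*Proof.* Fix $t_0>0$ and $\eta\in C_c^\infty(\mathbb R^N\times(t_0,T))$. Put
$$[F]_h(t)=h^{-1}\int_{t_0}^te^{(s-t)/h}F(s)\,ds,\qquad w=\partial_t[u]_h=(u-[u]_h)/h.$$
Convexity and Jensen's inequality give
$$z\cdot\nabla w\ge h^{-1}\big(V(\nabla u)-V([\nabla u]_h)\big)\ge\partial_t[V(\nabla u)]_h .$$
Test $w+hw_t=u_t=\operatorname{div}z$ with $w\eta^2$:
$$\iint w^2\eta^2\le\iint\big(|u-[u]_h||\eta_t|+2|z||\nabla\eta|\big)|w\eta|+\iint[V(\nabla u)]_h\,|\partial_t(\eta^2)|.$$
Hence $w\eta$ is bounded in $L^2$ as $h\to0$. ∎

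**Lemma 2.2.** *Let $u_n\to u$ locally uniformly, and let $\nabla u_n\rightharpoonup\nabla u$ and $z_n\rightharpoonup z$ in $L^2_{\rm loc}$. Suppose*
$$\partial_tu_n=\operatorname{div}z_n+o(1),\qquad V(\nabla u_n)+V^*(z_n)\le z_n\cdot\nabla u_n+o(1),$$
*with locally uniform errors. Then $u$ is a solution with flux $z$.*

*Proof.* Clearly $u_t=\operatorname{div}z$. In $\mathcal D'$,
$$z_n\cdot\nabla u_n=\operatorname{div}(u_nz_n)-\tfrac12\partial_t(u_n^2)+o(1)\to z\cdot\nabla u.$$
Lower semicontinuity and (2.1) finish the proof. ∎

Let $z\in\partial V(\nabla u)$ and $z'\in\partial V(\nabla v)$ have divergences in $L^2_{\rm loc}$. Monotonicity of $\partial V$ gives Kato's inequality
$$1_{\{u>v\}}\operatorname{div}(z-z')\le\operatorname{div}\big(1_{\{u>v\}}(z-z')\big).\tag{2.2}$$
In particular, solutions with a common period lattice that are continuous up to $t=0$ obey the comparison principle.

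For a positive solution $u$ we write $f=\log u$, $p=\nabla f$ and $a=z/u\in\partial V(p)$. Then
$$f_t=\operatorname{div}a+H(p)^2,\tag{2.3}$$
and all three terms lie in $L^1_{\rm loc}$ by Lemma 2.1. This justifies the product and chain rules used below.

For a second positive solution $v$, the corresponding objects are denoted $g,q,b$. The *dissipation* $D=(a-b)\cdot(p-q)$ satisfies
$$D=\big[V(q)+V^*(a)-a\cdot q\big]+\big[V(p)+V^*(b)-b\cdot p\big]\ge\big(H(p)-H(q)\big)^2.\tag{2.4}$$
Both brackets are nonnegative.

## 3. Li–Yau solutions

Call a positive solution an *LY solution* if it satisfies (1.2), that is, if $\operatorname{div}a\ge-N/2t$. An equivalent form is
$$H(\nabla u)^2/u\le u_t+Nu/2t.$$
So adding a positive constant preserves the property. Section 5 will show that every positive solution is an LY solution.

Put
$$M(t,\tau)=\int u(y,t)\,e^{-H_0(y)^2/4\tau}dy,$$
and define $M(0,\tau)$ in the same way using the trace.

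**Lemma 3.1.** *Let $u$ be an LY solution on $(0,T)$. Then (1.3) holds, and $u$ has a trace $\mu$ with $T(\mu)\ge T$. There is $C=C(H)$ such that, for concentric balls and a.e. $t$,*
$$\int_{B_R}u|a|^2\le C(1+t^{-1})\int_{B_{R+1}}u.\tag{3.1}$$
*Moreover, if $0\le s<t$, $\tau,\delta>0$ and $\tau+(1+\delta)t<T$, then*
$$M(t,\tau)\le e^{C/\delta}M(s,\tau+(1+\delta)t),\tag{3.2}$$
$$M(s,\tau)\le e^{C/\delta}M(t,\tau+\delta t).\tag{3.3}$$

*Proof.* For every vector $\xi$, (1.2) gives $f_t-\xi\cdot\nabla f\ge-\frac14H_0(\xi)^2-N/2t$. Integrating along the segment from $(y,s)$ to $(x,t)$, with $\xi=(y-x)/(t-s)$, gives (1.3) as in [LY].

For a compactly supported Lipschitz weight $\eta\ge0$ and a.e. $t$, put
$$I=\int uH(p)^2\eta,\quad X=-\int ua\cdot\nabla\eta,\quad P=\int_{\{\eta>0\}} u\frac{H(-\nabla\eta)^2}{\eta},\quad K=\frac N{2t}\int u\eta .$$
By (1.2) and Cauchy–Schwarz,
$$I\le X+K,\qquad -C\sqrt{IP}\le X\le\sqrt{IP}.$$
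Hence $I\le P+2K$. Taking $\eta$ to be the square of a cutoff gives (3.1).

If $X\ge P$, then $(X-P)^2\le X(X-P)\le KP$. If $X\le0$, then $I\le K$. Therefore, for every $\gamma>0$,
$$-\gamma P-CK/\gamma\le X\le(1+\gamma)P+CK/\gamma.\tag{3.4}$$

Let $s>0$. For times $\sigma\in[s,t]$ take $\eta=e^{-H_0^2/4\vartheta(\sigma)}$, where $\vartheta$ is positive and $C^1$ with $\vartheta(\sigma)+\sigma<T$. By (1.3), $u\eta$ has uniform Gaussian decay. Together with (3.1), this makes $\eta$ admissible in (3.4) by truncation, and gives
$$\frac d{d\sigma}\int u\eta=X+\vartheta'P .$$
Choose $\gamma(\sigma)=\frac\delta2\sqrt{t/\sigma}$. Then $\int_0^t\gamma=\delta t$ and $\int_0^t(\sigma\gamma)^{-1}d\sigma=4/\delta$. Apply Gronwall's lemma with
$$\vartheta(\sigma)=\tau+\int_\sigma^t(1+\gamma),\qquad\text{respectively}\qquad\vartheta(\sigma)=\tau+\int_s^\sigma\gamma .$$
Since $M$ increases with its second argument, this proves (3.2) and (3.3) for $s>0$.

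By (3.3), $M(s,\tau)$ stays bounded as $s\to0$ for each $\tau<T$. Then (3.1) gives $\int_{B_R}|z|\le C_Rt^{-1/2}$ for small $t$. So $\int u(t)\varphi$ converges as $t\to0$ for each $\varphi\in C_c^1$, and the trace $\mu$ exists. The bound for a slightly larger $\tau$ controls the tails, so $M(s,\tau)\to M(0,\tau)<\infty$. This gives $T(\mu)\ge T$ and the case $s=0$. ∎

**Lemma 3.2.** *Let $u_n$ be LY solutions on $(0,T_n)$, with $\liminf T_n\ge T$. Suppose their traces $\mu_n$ converge vaguely to $\mu$, and $\limsup_n\int e^{-H_0^2/4\tau}d\mu_n<\infty$ for all $\tau<T$. Then a subsequence converges locally uniformly, with fluxes converging weakly in $L^2_{\rm loc}$, to a nonnegative solution on $(0,T)$ with trace $\mu$. If $\mu\ne0$, the limit is an LY solution.*

*Proof.* By (3.2), the local masses of $u_n(t)$ are bounded uniformly for large $n$ and $t\le S<T$. By (1.3), the $u_n$ are then locally uniformly bounded. Now (L1) and Lemma 2.2 give a limiting solution $u$.

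By (3.1), $|\int u_n(t)\varphi-\int\varphi\,d\mu_n|\le C_\varphi\sqrt t$ for $\varphi\in C^1_c$ and small $t$. So $u$ has trace $\mu$.

Inequality (1.3) passes to the limit. If $u$ vanishes at a point, it therefore vanishes at all earlier times, and $\mu=0$. Otherwise (1.2) passes to the limit by lower semicontinuity. ∎

**Lemma 3.3.** *For every smooth positive periodic $\phi$ there is a periodic LY solution on $(0,\infty)$, continuous up to $t=0$, with initial value $\phi$.*

*Proof.* Let $\omega_\varepsilon$ be an even mollifier and put $W=V*\omega_\varepsilon+\varepsilon|\cdot|^2\ge V$. On the torus solve
$$f_t=\operatorname{div}\nabla W(\nabla f)+2W(\nabla f),\qquad f(0)=\log\phi .$$
The maximum principle, applied to $f$ and to its directional derivatives, gives
$$\min\log\phi\le f\le\max\log\phi+2W(0)t,\qquad |\nabla f|\le\|\nabla\log\phi\|_\infty.$$
So there is a global smooth solution [LSU, Ch. V].

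Put $a=\nabla W(\nabla f)$ and $P=\operatorname{div}a$. Then $a_t=D^2W\,\nabla P+2(a\cdot\nabla)a$. The matrix $\nabla a=D^2W\,D^2f$ has real eigenvalues, so $\operatorname{tr}((\nabla a)^2)\ge P^2/N$. Hence
$$P_t\ge\operatorname{div}(D^2W\,\nabla P)+2a\cdot\nabla P+\tfrac2NP^2 .$$
The maximum principle gives $P\ge-N/2t$. Thus $f_t\ge H(\nabla f)^2-N/2t$.

On bounded sets of $\xi$, (2.1) and Jensen's inequality give
$$W=V+O(\varepsilon),\qquad\xi\cdot\nabla W=2V+O(\varepsilon),\qquad V^*(\nabla W)\le V+O(\varepsilon).$$
So $u=e^f$ and $z=ua$ satisfy the two relations in Lemma 2.2 with errors $O(\varepsilon)$. Since $\nabla u$ and $z$ are uniformly bounded on bounded time intervals, the functions $u$ are equicontinuous up to $t=0$. Let $\varepsilon\to0$, and use Lemma 2.2 and lower semicontinuity. ∎

**Proposition 3.4.** *If $\mu\ge0$, $\mu\neq0$ and $T(\mu)>0$, there is an LY solution $u$ on $(0,T(\mu))$ with trace $\mu$. If $\mu=\phi\,dx$ with $\phi$ continuous, then for all small $t$ and all $x$,*
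$$|u(x,t)-\phi(x)|\le Ct^{-N/2}\int e^{-|x-y|^2/Ct}|\phi(y)-\phi(x)|\,dy.\tag{3.5}$$

*Proof.* Set
$$\phi_n=\frac1n+\sum_{k\in L_n\mathbb Z^N}\big(\omega_{1/n}*(1_{B_n}\mu)\big)(\cdot+k).\tag{3.6}$$
Choose $L_n$ so large that the terms with $k\ne0$ vanish on $B_n$ and contribute at most $1/n$ to $\int\phi_ne^{-|x|}$. Then $\phi_n\,dx\to\mu$ vaguely, and $\int\phi_ne^{-H_0^2/4\tau}$ is bounded for each $\tau<T(\mu)$. Apply Lemmas 3.3 and 3.2. To get (3.5), apply (L3) to the periodic solutions and let $n\to\infty$. ∎

## 4. Comparison at spatial infinity

Let $u,v\ge1$ be solutions on $(0,T)$, at least one of which is an LY solution. For $\varepsilon>0$ define:

* $u_\varepsilon(x,t)=u(x,t-\varepsilon t^{3/2})$ if $u$ is an LY solution, and $u_\varepsilon=u$ otherwise;
* $v^\varepsilon(x,t)=v(x,t+\varepsilon t^{3/2})$ if $v$ is an LY solution, and $v^\varepsilon=v$ otherwise.

Put $\gamma=\frac32\varepsilon\sqrt t$. We consider only times for which $\gamma\le\frac12$ and $t+\varepsilon t^{3/2}<T$. The fields $p,a,q,b$ are evaluated at the changed times. By (2.3) and (1.2),
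$$\begin{aligned}
\partial_t\log u_\varepsilon&\le\operatorname{div}a+H(p)^2-\gamma\big(H(p)^2-N/t\big)&&\text{if $u$ is LY},\\
\partial_t\log v^\varepsilon&\ge\operatorname{div}b+H(q)^2+\gamma\big(H(q)^2-N/t\big)&&\text{if $v$ is LY}.
\end{aligned}\tag{4.1}$$

**Proposition 4.1.** *In this setting, suppose that for each $S<T$,*
$$u\le C_St^{-N/2}e^{C_S|x|^2}\quad\text{on }\mathbb R^N\times(0,S].\tag{4.2}$$
*Suppose also that for all $\varepsilon\in(0,1)$, $\lambda>1$ and $n\in\mathbb N$ there is $\Lambda$ with*
$$\int_{\{u_\varepsilon(t)>\lambda v^\varepsilon(t)\}}e^{-\Lambda|x|^2}dx=O(t^n)\quad\text{as }t\to0.\tag{4.3}$$
*Then $u\le v$.*

By (1.3), condition (4.2) is automatic when $u$ is an LY solution.

*Proof.* Fix $S<T$ and $\lambda\in(1,2]$. Take $\varepsilon$ small and work on $(0,S]$. The constants $C$ and $C_1$ below do not depend on $\varepsilon$.

*Step 1: a differential inequality.* Let $w=\log(u_\varepsilon/v^\varepsilon)$. Let $(p_*,a_*)$ be $(p,a)$ if $u$ is an LY solution, and $(q,b)$ otherwise. Then $\operatorname{div}a_*\ge-N/t$. By convexity,
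$$H(p)^2-H(q)^2\le2a\cdot\nabla w=2b\cdot\nabla w+2D .$$
In every case, (2.3) and (4.1) therefore give
$$w_t\le\operatorname{div}(a-b)+2a_*\cdot\nabla w+2D-\gamma H(p_*)^2+2N\gamma/t.\tag{4.4}$$

Let $k=8N$ and $\Phi(w)=(e^w-\lambda)_+^k$. Then $\Phi'\ge k\Phi$ and $\Phi''\ge k\Phi'$. Put
$$Y=t^{-2N}\Phi(w),\qquad Q=t^{-2N}\Phi'(w).$$
Multiply (4.4) by $Q$. We have
$$Q\operatorname{div}(a-b)\le\operatorname{div}\big(Q(a-b)\big)-kQD,\qquad 2Qa_*\cdot\nabla w\le\operatorname{div}(2Ya_*)+\frac{2N}tY .$$
The last term cancels against the derivative of $t^{-2N}$. Since $k-2\ge\gamma$,
$$Y_t\le\operatorname{div}\big(Q(a-b)+2Ya_*\big)-\gamma Q\big(D+H(p_*)^2\big)+2N\gamma Q/t .$$
By (2.4), the vector under the divergence has length at most $CQ(D+H(p_*)^2)^{1/2}$. For Lipschitz $\zeta(x,t)$ with bounded support, Young's inequality gives
$$\frac d{dt}\int Y\zeta^2\le\int Y\partial_t(\zeta^2)+C\int Q\Big(\frac{|\nabla\zeta|^2}\gamma+\frac\gamma t\zeta^2\Big).$$

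Write $Y=y^k$ with $y=t^{-1/4}(e^w-\lambda)_+$, and put $Z=Y+\varepsilon^k$. Since $\varepsilon y^{k-1}\le Z$,
$$Q=kY+k\lambda t^{-1/4}y^{k-1}\le C\varepsilon^{-1}t^{-1/4}Z .$$
In the time variable $\sigma=t^{1/4}$ we obtain
$$\frac d{d\sigma}\int Z\zeta^2\le\int Z\Big[\partial_\sigma(\zeta^2)+C_1\big(\varepsilon^{-2}|\nabla\zeta|^2+\zeta^2\big)\Big].\tag{4.5}$$

*Step 2: from Gaussian to exponential weights.* We have $Y\le t^{-2N}u_\varepsilon^k\,1_{\{u_\varepsilon>\lambda v^\varepsilon\}}$. By (4.2) and (4.3), there is $\Lambda>0$, possibly depending on $\varepsilon$, such that $\int Ye^{-\Lambda|x|^2}$ is bounded on $(0,S]$ and tends to $0$ as $t\to0$. Define
$$E(\sigma)=\int Ze^{-\varepsilon|x|}\in(0,\infty]\quad(\sigma>0),\qquad E(0)=\varepsilon^k\int e^{-\varepsilon|x|}=C\varepsilon^{k-N}.$$
Let $h=\varepsilon^2/(16C_1\Lambda)$ and $d=(|x|-R)_+$. For $\sigma_0\le\sigma\le\sigma_0+h$ take
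$$\zeta=\exp\Big(-\frac\varepsilon2|x|-\Lambda\Big(1+\frac{\sigma-\sigma_0}h\Big)d^2\Big).$$
This weight is admissible in (4.5) by truncation, because $\zeta^2=O(e^{-3\Lambda|x|^2/2})$. It satisfies
$$|\nabla\zeta|^2\le\big(\tfrac12\varepsilon^2+32\Lambda^2d^2\big)\zeta^2,\qquad\partial_\sigma(\zeta^2)=-2\Lambda h^{-1}d^2\zeta^2 .$$
By the choice of $h$, the bracket in (4.5) is at most $2C_1\zeta^2$. Integrate and let $R\to\infty$ to get
$$E(\sigma)\le e^{2C_1(\sigma-\sigma_0)}E(\sigma_0).$$
This includes the case $\sigma_0=0$. Iterating over consecutive intervals of length $h$ gives
$$\int Y(x,t)\,e^{-\varepsilon|x|}dx\le Ce^{2C_1S^{1/4}}\varepsilon^{k-N}\qquad(0<t\le S).$$
Let $\varepsilon\to0$. Fatou's lemma gives $u\le\lambda v$ on $(0,S]$. Finally let $\lambda\to1$ and $S\to T$. ∎

The use of a power $k>N$ to beat the volume of a cutoff is familiar from the total variation flow [BCN].

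## 5. Every positive solution is an LY solution

**Proposition 5.1.** *A nonnegative solution $u$ on $(0,T)$ has a trace $\mu$ with $T(\mu)\ge T$. If $\mu=0$, then $u=0$. Otherwise $u$ is an LY solution.*

*Proof.* First assume $u\ge1$. Fix $s\in(0,T)$, and put
$$\phi=u(s),\qquad U(t)=u(s+t),\qquad T_s=T(\phi\,dx).$$
By (L2), $T_s$ has a positive lower bound when $s$ ranges over a compact subinterval of $(0,T)$.

Apply Proposition 3.4 to $\phi-1$ and add $1$. This gives an LY solution $v\ge1$ on $(0,T_s)$ with trace $\phi\,dx$. (If $\phi\equiv1$, take $v\equiv1$.) By (L1), (L2) and (3.5), there is $\beta>0$ such that, for small $t$,
$$|U(x,t)-\phi(x)|+|v(x,t)-\phi(x)|\le Ct^\beta e^{C|x|^2}.$$

Consider either of the ordered pairs $(U,v)$ and $(v,U)$. On the set appearing in (4.3) we have $\lambda-1\le Ct^\beta e^{C|x|^2}$. Raising this to a high power proves (4.3). Condition (4.2) holds by (L2) and (1.3). So Proposition 4.1 gives $U=v$ where both are defined. Therefore
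$$f_t\ge H(p)^2-\frac N{2(t-s)}\qquad\text{for }s<t<\min\{s+T_s,T\}.\tag{5.1}$$

Varying $s$, we find that $f_t\ge H(p)^2-K_J$ on each compact interval $J\subset(0,T)$, for some constant $K_J$. Integration along segments gives
$$u(y,s)\le C_{s,t}\,e^{H_0(y)^2/4(t-s)}\qquad(0<s<t<T).$$
Hence $T_s\ge T-s$, and (5.1) holds on all of $(s,T)$. Letting $s\to0$ proves (1.2).

For general $u\ge0$, it follows that $u+c$ is an LY solution for every $c>0$. By Lemma 3.1, $u$ has a trace $\mu$ with $T(\mu)\ge T$. Letting $c\to0$ shows that $u$ satisfies (1.3) and (3.2). If $\mu=0$, then (3.2) gives $u=0$. Otherwise (1.3) gives $u>0$, and (1.2) follows on letting $c\to0$. ∎

## 6. Solutions with the same trace agree strongly at $t=0$

**Lemma 6.1.** *If $u$ and $v$ are LY solutions with $D=0$ a.e., then $u/v$ is independent of $t$.*

*Proof.* By (2.4), $H(p)=H(q)$, and both $a$ and $b$ belong to $\partial V(p)\cap\partial V(q)$. In particular,
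$$\operatorname{div}(a-b)=f_t-g_t .$$
Since $-N/2t\le\operatorname{div}a\le f_t$, we have $\operatorname{div}a\in L^2_{\rm loc}$. The same holds for $b$.

Write $\delta_hF=(F(t+h)-F(t))/h$. For $F\in\{f,g\}$ and $c\in\{a,b\}$, consider
$$R_h=\delta_h[V(\nabla F)]-c\cdot\nabla\delta_hF .$$
Since $c\in\partial V(\nabla F)$, we have $hR_h\ge0$. As $h\to0$ from either side, $R_h$ converges in $\mathcal D'$ to
$$\partial_tV(\nabla F)-\operatorname{div}(F_tc)+F_t\operatorname{div}c .$$
This distribution is both nonnegative and nonpositive, so it is zero. Because each $R_h$ has a fixed sign, it follows that $R_h\to0$ in $L^1_{\rm loc}$. Subtracting the two choices of $c$ gives
$$(a-b)\cdot\nabla\delta_hf\to0,\qquad(a-b)\cdot\nabla\delta_hg\to0\qquad\text{in }L^1_{\rm loc}.$$

Let $\Theta\in C_c^1(\mathbb R^2)$. Apply the product rule to $\Theta(\delta_hf,\delta_hg)(a-b)$ and let $h\to0$:
$$\operatorname{div}\big(\Theta(f_t,g_t)(a-b)\big)=\Theta(f_t,g_t)(f_t-g_t).\tag{6.1}$$
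Take $\Theta\ge0$ with compact support in $\{\xi_1>\xi_2\}$, and take $0\le\chi\in C_c(0,T)$. Where $\chi\,\Theta(f_t,g_t)\ne0$, we have $f_t-g_t\ge c_0$ for a constant $c_0>0$. On the same set $f_t$ and $g_t$ are bounded, so (1.2) gives $|a-b|\le K$ for a constant $K$. Test (6.1) with $\chi(t)e^{-\alpha|x|}$:
$$c_0\iint\Theta(f_t,g_t)\chi e^{-\alpha|x|}\le\alpha K\iint\Theta(f_t,g_t)\chi e^{-\alpha|x|}<\infty .$$
For $0<\alpha<c_0/K$ the integral must vanish. Hence $f_t\le g_t$ a.e. By symmetry, $f_t=g_t$. ∎

**Proposition 6.2.** *If solutions $u,v\ge1$ have the same trace $\mu$, then $u(t)-v(t)\to0$ in $L^1_{\rm loc}$ as $t\to0$.*

*Proof.* Both are LY solutions by Proposition 5.1.

*Step 1: the trace of the geometric mean.* Put $m=\sqrt{uv}$. From (2.3),
$$m_t=\tfrac12\operatorname{div}\big(m(a+b)\big)+\tfrac14mD.\tag{6.2}$$
By (3.1) and Cauchy–Schwarz, for $t\le1$,
$$\int_{B_R}m|a+b|\le Ct^{-1/2}\int_{B_{R+1}}(u+v).\tag{6.3}$$
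Test (6.2) with nonnegative functions in $C_c^1(\mathbb R^N)$. Since $m\le(u+v)/2$ and $D\ge0$, we see that $mD$ is locally integrable up to $t=0$. We also see that $m$ has a trace $\theta\mu$, where $0\le\theta\le1$.

It suffices to prove that $\theta=1$ $\mu$-a.e. In that case $(\sqrt u-\sqrt v)^2=u+v-2m$ tends to $0$ in $L^1_{\rm loc}$, and Cauchy–Schwarz gives the proposition.

*Step 2: choice of a point.* For $\mu$-a.e. $x_0$, as $r\to0$,
$$\int_{B_r(x_0)}|\theta-\theta(x_0)|\,d\mu+\int_0^{r^2}\!\!\int_{B_r(x_0)}mD=o\big(\mu(B_r(x_0))\big).\tag{6.4}$$
For the first term this is the Lebesgue–Besicovitch theorem [EG]. For the second, differentiate the measures $A\mapsto\int_0^{1/n}\int_AmD$ with respect to $\mu$. These measures decrease to $0$ on compact sets as $n\to\infty$, so their derivatives decrease to $0$ $\mu$-a.e.

Suppose that $\theta(x_0)<1$ at such a point, and translate so that $x_0=0$.

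*Step 3: blow-up.* We pass to a tangent measure in the sense of Preiss [P]. Since $\mu\ge dx$, we have $r^{-N-1}\mu(B_r)\to\infty$ as $r\to0$. Choose $r_j\in[1/j,1]$ at which this function is at least half its supremum over $[1/j,1]$. Then $r_j\to0$, and the measures $\mu_j(A)=\mu(r_jA)/\mu(B_{r_j})$ satisfy
$$\mu_j(B_1)=1,\qquad\mu_j(B_R)\le2R^{N+1}\quad(1\le R\le1/r_j).\tag{6.5}$$
Since $T(\mu)>0$, for each $\tau>0$ we also have
$$\int_{|y|\ge1/r_j}e^{-H_0^2/4\tau}d\mu_j\le Cr_j^{-N}\int_{|y|\ge1}e^{-H_0^2/(4\tau r_j^2)}d\mu\to0 .$$
Along a subsequence, $\mu_j\to\bar\mu\ne0$ vaguely. Define
$$u_j(x,t)=\frac{r_j^N\,u(r_jx,r_j^2t)}{\mu(B_{r_j})},\qquad v_j(x,t)=\frac{r_j^N\,v(r_jx,r_j^2t)}{\mu(B_{r_j})}.$$
Both have trace $\mu_j$. By Lemma 3.2, along a further subsequence they converge to LY solutions $\bar u,\bar v$ on $(0,\infty)$, both with trace $\bar\mu$.

Let $m_j,D_j$ and $\bar m,\bar D$ denote the corresponding geometric means and dissipations. By scaling, (6.4) and (6.5),
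$$\int_0^{R^2}\!\!\int_{B_R}m_jD_j\to0\ \text{ for every }R,\qquad\theta(r_j\cdot)\mu_j\to\theta(0)\bar\mu\ \text{ vaguely}.$$
The limits $\bar u,\bar v$ are positive, so $a_j\rightharpoonup\bar a$ and $b_j\rightharpoonup\bar b$ in $L^2_{\rm loc}$. Passing to the limit in (6.2) gives $\bar m_t=\frac12\operatorname{div}(\bar m(\bar a+\bar b))$. Comparison with (6.2) for the pair $\bar u,\bar v$ shows that $\bar D=0$.

By (3.2), the local masses of $u_j(t)$ and $v_j(t)$ are bounded uniformly for $t\le1$ and large $j$. So (6.2) and (6.3) give, for $\varphi\in C^1_c$ and $t\le1$,
$$\Big|\int m_j(t)\varphi-\int\varphi\,\theta(r_j\cdot)\,d\mu_j\Big|\le C_\varphi\sqrt t+o(1)\qquad(j\to\infty).$$
Hence $\bar m$ has trace $\theta(0)\bar\mu$.

*Step 4: contradiction.* By Lemma 6.1, $\bar u=\rho(x)\bar v$ for a positive continuous function $\rho$. Taking traces gives $\bar\mu=\rho\bar\mu$, so $\rho=1$ $\bar\mu$-a.e. Then $\bar m=\sqrt\rho\,\bar v$ has trace $\bar\mu$. Since $\bar\mu\neq0$, this contradicts $\theta(0)<1$. ∎

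## 7. Proof of Theorem 1

Propositions 3.4 and 5.1, with Lemma 3.1, prove (c) and all of (a) except injectivity.

**Injectivity.** Let $u$ and $v$ be nonnegative solutions with the same trace. Adding $1$, we may assume that $u,v\ge1$. Both are then LY solutions. We verify (4.3). Fix $\varepsilon$, and for $\lambda>1$ and small $t$ put
$$e(\lambda,R,t)=\int_{B_R}(u_\varepsilon-\lambda v^\varepsilon)_+\,dx .$$
By (3.2), $e(\lambda,R,t)\le C\exp(CR^2)$. By (1.3),
$$u_\varepsilon\le(1-\varepsilon\sqrt t)^{-N/2}u,\qquad v^\varepsilon\ge(1+\varepsilon\sqrt t)^{-N/2}v .$$
Thus $(u_\varepsilon-\lambda v^\varepsilon)_+\le2(u-v)_+$ for small $t$. Proposition 6.2 now gives $e(\lambda,R,t)\to0$ as $t\to0$.

Multiply the two inequalities in (4.1) by $u_\varepsilon$ and $\lambda v^\varepsilon$ respectively, subtract, and use (2.2). For a cutoff $\zeta(x)\ge0$, with $A=\{u_\varepsilon>\lambda v^\varepsilon\}$, we get
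$$\begin{aligned}
\frac d{dt}\int(u_\varepsilon-\lambda v^\varepsilon)_+\zeta^2
&\le\int_A\Big[C\big(u_\varepsilon H(p)+\lambda v^\varepsilon H(q)\big)\zeta|\nabla\zeta|\\
&\qquad\quad-\gamma\big(u_\varepsilon H(p)^2+\lambda v^\varepsilon H(q)^2\big)\zeta^2+\frac{2N\gamma}tu_\varepsilon\zeta^2\Big]\\
&\le C_\varepsilon t^{-1/2}\int_Au_\varepsilon\big(\zeta^2+|\nabla\zeta|^2\big).
\end{aligned}$$
If $1<\lambda'<\lambda$, then $u_\varepsilon\le\frac\lambda{\lambda-\lambda'}(u_\varepsilon-\lambda'v^\varepsilon)$ on $A$. Therefore
$$e(\lambda,R,t)\le C\int_0^ts^{-1/2}e(\lambda',R+1,s)\,ds,$$
with $C$ independent of $R$. Iterating $2n$ times gives
$$e(\lambda,R,t)\le C_{n,\lambda,\varepsilon}\,t^n\exp\big(C(R+2n)^2\big)\qquad\text{for every }\lambda>1.$$
Since $v\ge1$, we have $|A\cap B_R|\le e(\lambda',R,t)/(\lambda-\lambda')$. Summing over annuli proves (4.3). Proposition 4.1 gives $u\le v$, and by symmetry $u=v$.

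**Proof of (b).** Use the same periods $L_n$ in (3.6) for $\mu$ and $\nu$. The periodic solutions are ordered by (2.2). By Lemma 3.2 and uniqueness, they converge to $u_\mu$ and $u_\nu$. The stability statement follows from Lemma 3.2, applied to $u_{\mu_n}+1$, and uniqueness.

**Proof of (d).** We may assume $\mu\ne0$, and by translation it suffices to consider $x=0$. Let $\alpha=\delta/4$. Compare $u(0,t)$ with $u(y,(1+\alpha)t)$ by (1.3), average over $|y|\le\sqrt t$, and apply (3.2):
$$t^{N/2}u(0,t)\le C\,M\big((1+\alpha)t,\alpha t\big)\le C\,M\big(0,(1+4\alpha)t\big).$$
For the lower bound, use (3.3) and then the estimate $u(y,\alpha t)\le\alpha^{-N/2}u(0,t)e^{H_0(y)^2/4(1-\alpha)t}$ from (1.3):
$$M\big(0,(1-4\alpha)t\big)\le C\,M\big(\alpha t,(1-3\alpha)t\big)\le C\,t^{N/2}u(0,t).$$
Since $(G_\tau*\mu)(0)=\tau^{-N/2}M(0,\tau)$, this proves (d). ∎

## 8. Proof of Theorem 2

A function $v$ is a solution for $\check H$ exactly when $-v$ is a solution for $H$.

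**Existence.** Define $\phi_n^\pm$ from $\mu^\pm$ by (3.6), with common periods. Let $u_n^+$ and $\check u_n^-$ be the periodic solutions with these data, for $H$ and $\check H$ respectively. Let $u_n$ be the periodic solution for $H$ with datum $\phi_n^+-\phi_n^-$. It exists by Lemma 3.3, after adding a constant. By (2.2),
$$-\check u_n^-\le u_n\le u_n^+ .$$
By (L1), Lemma 2.2 and Theorem 1(b), a subsequence converges to a solution $u$ on $(0,T)$ with $-\check u_{\mu^-}\le u\le u_{\mu^+}$.

Put $w_n=u_n^++\check u_n^-$. By (1.3), $|u_n|\le Cw_n(x,3t)$ on $B_{2\sqrt t}(x)\times(t/2,2t)$. Apply Caccioppoli's inequality on this cylinder, use Cauchy–Schwarz, and integrate over the centre $x$. This gives
$$\int_t^{2t}\!\!\int_{B_R}|z_n|\le C\sqrt t\int_{B_{R+\sqrt t}}w_n(x,3t)\,dx.\tag{8.1}$$
Summing over dyadic intervals and using (3.2), we get $\int_0^t\int_{B_R}|z_n|\le C_R\sqrt t$ for small $t$, uniformly in $n$. Hence $u$ has trace $\mu$.

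**Uniqueness.** Let $|\mu|$ be finite, so that $T=\infty$. Let $u$ be any solution as in the theorem. For $0\le\varphi\in C_c$,
$$\liminf_{t\to0}\int u_+(t)\varphi\ge\sup_{\psi\in C_c,\ 0\le\psi\le\varphi}\int\psi\,d\mu=\int\varphi\,d\mu^+ .$$
Since $u_+\le u_{\mu^+}$, it follows that $u_{\mu^+}-u_+\to0$ in $L^1_{\rm loc}$. Likewise $\check u_{\mu^-}-u_-\to0$. So any two such solutions $u,v$ satisfy $u(t)-v(t)\to0$ in $L^1_{\rm loc}$.

By (3.2) with $\tau\to\infty$, the total masses of $u_{\mu^+}$ and $\check u_{\mu^-}$ are bounded. The proof of (8.1) then shows that the fluxes $z,z'$ of $u,v$ are integrable on $\mathbb R^N\times(0,t)$. Testing (2.2) with a cutoff gives
$$\int_{B_R}|u-v|(t)\le\frac CR\int_0^t\!\!\int_{\mathbb R^N}\big(|z|+|z'|\big).$$
Letting $R\to\infty$ gives $u=v$. ∎
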